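\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\f}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\id}{\operatorname{id}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Operator weights and changes of variable]{The Hunt--Muckenhoupt--Wheeden problem for operator weights has no bi-Lipschitz invariant solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42B20, 42A50, 47B35}
\keywords{operator weights, Hilbert transform, change of variable}

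\begin{abstract}
We show that a $C^1$ change of variable can destroy the boundedness of the Hilbert transform on $L^2(W)$ when $W$ is an operator weight. Hence no condition of Muckenhoupt type characterizes this boundedness. We also find the exact smoothness needed: the diffeomorphisms whose derivative has modulus of continuity $\omega$ preserve boundedness if and only if $\omega(t)=O(\log^{-\gamma}(1/t))$ for every $\gamma<1/2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Notation}

\begin{itemize}
\item[$\T$] the circle $\R/2\pi\Z$; functions on $\T$ are periodic functions on $\R$, and $z=e^{ix}$;
\item[$\int$] with no domain indicated, the integral over $\T$ in normalized measure;
\item[$\la f\ra_I$] the mean of $f$ on an interval $I\subset\R$;
\item[$\cD_k$] the partition of $[0,2\pi)$ into $2^k$ equal intervals;
\item[$\sigma(D)$] the operator that multiplies $\hat f(m)$ by $\sigma(m)$;
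\item[$P_\pm$] the projections onto the frequencies $m\ge0$ and $m<0$;
\item[$c\cdot d$] the bilinear pairing $\sum c_kd_k$ on $\C^n$; inner products are written $(\xi,e)$;
\item[$\one$] the vector $(1,\dots,1)\in\C^n$;
\item[$\omega_\gamma$] the function $\omega_\gamma(t)=\log^{-\gamma}(e+1/t)$.
\end{itemize}

No constant in this paper depends on the size of the matrices involved.

\section{Definitions and main results}

An \emph{operator weight} is a function $W$ on $\T$ whose values are positive invertible operators on a separable Hilbert space, such that $(We,e)$ and $(W^{-1}e,e)$ are integrable for every vector $e$. If the space is finite dimensional we speak of a \emph{matrix weight}. Put
\[
\|f\|_W^2=\int (Wf,f),\qquad N(W)=\sup_{f\ne0}\frac{\|P_+f\|_W}{\|f\|_W},
\]
where $f$ runs over the vector-valued trigonometric polynomials. The Hilbert transform $H$ is bounded on $L^2(W)$ exactly when $N(W)<\infty$.

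Diffeomorphisms of $\T$ are assumed to preserve orientation, and are identified with their lifts to $\R$.

\begin{thm}\label{t:main}
There are an operator weight $W$ and a $C^1$ diffeomorphism $\f$ of $\T$ such that the Hilbert transform is bounded on $L^2(W)$ and unbounded on $L^2(W\circ\f)$. The functions $W$ and $W^{-1}$ are Bochner integrable, and are norm continuous except at one point.
\end{thm}

So a property of operator weights that survives $C^1$ changes of variable cannot be equivalent to the boundedness of $H$. This applies to the Muckenhoupt condition
\begin{equation}\label{e:A2}
[W]:=\sup_I\big\|\la W\ra_I^{1/2}\la W^{-1}\ra_I^{1/2}\big\|^2<\infty,
\end{equation}
where $I$ runs over all intervals of $\R$. It applies equally to conditions such as
\[
\sup_I\Big\la\big\|W^{1/2}\la W^{-1}\ra_I^{1/2}\big\|^p\Big\ra_I<\infty,
\qquad
\sup_I\frac1{|I|^2}\int_I\!\int_I\|W(x)^{1/2}W(y)^{-1/2}\|^p\,dx\,dy<\infty,
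\]
to their Orlicz versions, and to any combination of these. Indeed, a bi-Lipschitz map sends intervals to intervals and changes the means of positive functions by bounded factors.

Our second result says exactly how smooth a change of variable has to be. A \emph{modulus of continuity} is a positive, nondecreasing, subadditive function $\omega$ on $(0,\infty)$ with $\omega(0+)=0$. We write $\f\in C^{1,\omega}$ if $|\f'(x)-\f'(y)|\le C\omega(|x-y|)$ for some $C$.

\begin{thm}\label{t:sharp}
For a modulus of continuity $\omega$ the following are equivalent.
\begin{enumerate}
\item[(i)] $N(W\circ\f)<\infty$ for every operator weight $W$ with $N(W)<\infty$ and every diffeomorphism $\f\in C^{1,\omega}$.
\item[(ii)] For every $\gamma<1/2$ we have $\omega(t)=O(\log^{-\gamma}(1/t))$ as $t\to0$.
\end{enumerate}
\end{thm}

For example, $\omega_\gamma$ satisfies (i) if and only if $\gamma\ge1/2$. The negative results come from the following family of matrix weights.

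\begin{thm}\label{t:finite}
Let $0<\alpha<1$. There are $c,C,\delta_0>0$, depending only on $\alpha$, with the following property. For all $n\ge3$ and $0<\delta\le\delta_0$ there are a smooth $2n\times2n$ matrix weight $W$ and a smooth diffeomorphism $\f$ such that
\[
N(W)\le C,\qquad \|\f'-1\|_\infty\le C\delta,\qquad N(W\circ\f)\ge c\,\delta\, n^{\alpha-1/2}-C .
\]
\end{thm}

\section{Introduction}

\subsection{Motivation}
Suppose that $W$ is the spectral density of a stationary process. Then $N(W)<\infty$ means that the past and the future of the process make a positive angle. For scalar processes there are two classical criteria. That of Helson and Szeg\H{o} \cite{HS} uses analytic functions, while that of Hunt, Muckenhoupt and Wheeden \cite{HMW} uses only means over intervals. Treil \cite{Tr} proposed \eqref{e:A2} as the vector form of the second criterion, and Treil and Volberg \cite{TV} proved that it is correct in every finite dimension.

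For processes with infinitely many components, the problem of finding a criterion of the second kind has remained open. Theorem \ref{t:main} shows that there is none with the invariance that such criteria have. It does not exclude conditions that use the complex structure, such as those coming from Page's theorem on Hankel operators \cite{Pa}, or conditions that involve $H$ itself.

\subsection{Earlier work}
Sufficient real-variable conditions for operator weights were found by Katz and Pereyra \cite{KP} and by Pott \cite{Po}, who also showed that her condition is not necessary. Gillespie, Pott, Treil and Volberg \cite{GPTV} proved that the necessary condition \eqref{e:A2} is not sufficient. Hyt\"onen, Li, Yang and Yuan \cite{HLYY} recently extended this failure to all infinite-dimensional Banach spaces. They also showed that Muckenhoupt's condition does support a theory of Besov and Triebel--Lizorkin spaces, and noted that a characterization for $L^p$ is missing. These negative results each dispose of one candidate condition, whereas Theorem \ref{t:main} disposes of all invariant candidates.

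Petermichl and Pott \cite{PP} proved that uniform bounds for the dyadic martingale transforms on $L^2(W)$ imply the boundedness of $H$. In the other direction, Berkson and Gillespie \cite{BG} found an operator weight on $\Z$ for which the discrete Hilbert transform is bounded and the Littlewood--Paley theorem fails. Instability under changes of variable was studied for scalar \emph{two weight} inequalities by Alexis, Luna-Garcia, Sawyer and Uriarte-Tuero \cite{ALSU}.

\subsection{The idea of the proofs}
We start from Babenko's conditional basis \cite{Ba}, in which the sum of $n$ basis vectors has squared norm about $n^{1-\alpha}$. We modulate the basis vectors by widely separated frequencies. This gives a weight, similar to that of \cite{BG}, for which $P_+$ is bounded. We couple this weight to its dual through a triangular matrix, as in \cite{GPTV}. The coupling is analytic and differs from a bounded symbol by an antianalytic one, so $P_+$ stays bounded.

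The change of variable oscillates at frequencies lying between those of the modulations. By separation of frequencies in the spirit of Bourgain \cite{Bo}, the modulations remain almost analytic. The coupling does not. Each of its $n$ entries contributes an error of size $n^{-1/2}$, and these errors add up. The total $n^{1/2}$ exceeds $n^{1-\alpha}$ when $\alpha>1/2$.

For the positive result we join $\f$ to the identity and differentiate. The derivative is a Calder\'on commutator, as in the work of Coifman and Meyer \cite{CM}. We show that under \eqref{e:A2} alone a square function over $n$ scales loses slightly less than $n^{1/2}$, and the smoothness of $\f'$ pays for this loss.

\section{Preliminaries}

\subsection{Elementary properties}
We call a matrix weight \emph{regular} if it is smooth and positive definite at every point. For such a weight $L^2(W)=L^2$ as a set, and $N(W)$ is the norm of $P_+$ on $L^2(W)$.

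\begin{lm}\label{l:elem}
\begin{enumerate}
\item[(a)] $N(AWA)=N(W)$ for a constant positive invertible $A$.
\item[(b)] $N(\bigoplus W_j)=\sup_jN(W_j)$, and $N(W)$ is the supremum of $N$ over the finite-dimensional compressions of $W$.
\item[(c)] If $M^{-1}W_1\le W_2\le MW_1$, then $N(W_2)\le MN(W_1)$.
\item[(d)] If $W$ is regular and $m$ is the boundary map of an automorphism of the disc, then $N(W\circ m)=N(W)$.
\end{enumerate}
\end{lm}

\begin{proof}
Parts (a)--(c) follow from the definition. For (d), let $\mathfrak m$ be the automorphism. The map $f\mapsto(f\circ\mathfrak m)\sqrt{\mathfrak m'}$ commutes with $P_+$ and takes $L^2(W)$ isometrically onto $L^2(W\circ m)$.
\end{proof}

The next lemma is standard; see \cite{TV}.

\begin{lm}\label{l:A2}
Let $W$ be regular.
\begin{enumerate}
\item[(a)] $[W]\le CN(W)^2$.
\item[(b)] If $L^{-1}\le\f'\le L$, then $[W\circ\f]\le L^4[W]$.
\item[(c)] For $e\ne0$ the scalar weight $v=(W^{-1}e,e)$ satisfies $[v]\le[W]$.
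\end{enumerate}
\end{lm}

\begin{proof}
Write $V=W^{-1}$. The quantity $\|A^{1/2}B^{1/2}\|$ is increasing in each of the positive matrices $A$ and $B$.

Let $b$ be the Blaschke factor with zero $\lambda$. Then $P_+-bP_+\bar b$ is the projection onto the reproducing kernel at $\lambda$. Its norm on $L^2(W)$ is $\|W(\lambda)^{1/2}V(\lambda)^{1/2}\|$, where the weights are extended harmonically, and this norm is at most $2N(W)$. The mean of a positive function over an interval is at most a constant times its harmonic extension at a point depending only on the interval. This gives (a).

Part (b) follows from $\la W\circ\f\ra_I\le L^2\la W\ra_{\f(I)}$ and the same inequality for $V$. Finally, $\|\la W\ra_I^{1/2}\la V\ra_I^{1/2}\|$ is the norm of averaging over $I$ in $L^2(I,V)$. Restricting this operator to scalar multiples of $e$ gives (c).
\end{proof}

\subsection{Babenko's norm}
Fix $0<\alpha<1$. Until the end of Section \ref{s:glue}, constants may depend on $\alpha$. For $c\in\C^n$ put
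\[
\|c\|_\alpha^2=\int\Big|\sum_{k=1}^nc_kz^k\Big|^2\,|1-z|^\alpha,
\qquad
\|d\|_*=\sup_{\|c\|_\alpha\le1}|c\cdot d| .
\]
Both are Hilbert norms. By a \emph{truncation} we mean the coordinate projection onto an initial or a final segment of $\{1,\dots,n\}$.

\begin{lm}\label{l:Bab}
Truncations have norm at most $K_\alpha:=N(|1-z|^\alpha)<\infty$ for both norms. Moreover, with the convention $c_{n+1}=0$,
\begin{equation}\label{e:Bab}
\|\one\|_\alpha^2\le Cn^{1-\alpha},\qquad \sum_{k=1}^n|c_k-c_{k+1}|^2\le4\|c\|_\alpha^2 .
\end{equation}
\end{lm}

\begin{proof}
The weight $|1-z|^\alpha$ is even and satisfies \eqref{e:A2}. So every projection onto a half-line of frequencies has norm $K_\alpha<\infty$. This gives the claim for $\|\cdot\|_\alpha$, and duality gives it for $\|\cdot\|_*$.

The first inequality in \eqref{e:Bab} follows from $|\sum_{k=1}^n z^k|\le\min(n,\pi/|x|)$ for $|x|\le\pi$. The second is Parseval's identity for $(1-z)\sum c_kz^k$, together with $|1-z|^2\le4|1-z|^\alpha$.
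\end{proof}

\section{Construction of the matrix weight}\label{s:weight}

Fix $n\ge3$ and put
\[
\lambda_k=n^{2k},\qquad\mu_k=n^{2k+1} .
\]
The two sequences interlace, and neighbouring terms have ratio $n$. Define
\[
U=\diag\big(z^{-\lambda_k}\big)_{k=1}^n,\qquad B=\diag\big(z^{\mu_k-2\lambda_k}\big)_{k=1}^n .
\]
Let $X$ and $Y$ be the spaces of $\C^n$-valued functions with the norms
\[
\|f\|_X^2=\int\|Uf\|_\alpha^2,\qquad\|h\|_Y^2=\int\|U^{-1}h\|_*^2 .
\]
They are dual to each other under the pairing $\int h\cdot f$. Our weight $W$ is the regular $2n\times2n$ weight whose quadratic form, at a vector $(f,h)\in\C^n\oplus\C^n$, is
\begin{equation}\label{e:W}
\|Uf\|_\alpha^2+\|U^{-1}(h-Bf)\|_*^2 .
\end{equation}

\begin{lm}\label{l:upper}
$N(W)\le K_\alpha+4K_\alpha^2$.
\end{lm}

\begin{proof}
The operator $UP_+U^{-1}$ acts on the $m$th Fourier coefficient of a function by keeping the coordinates $k$ with $m+\lambda_k\ge0$. This is a truncation. By Parseval's identity and Lemma \ref{l:Bab}, $P_+$ has norm at most $K_\alpha$ on $X$. The same argument applies to $P_-$, and to both projections on $Y$.

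Define a matrix function $B_0$ by
\[
B_0f\cdot g=\sum_{k=1}^nz^{\mu_k}(c_k-c_{k+1})(d_k-d_{k+1}),\qquad c=Uf,\quad d=Ug .
\]
By \eqref{e:Bab}, multiplication by $B_0$ has norm at most $4$ from $X$ to $Y$.

Now expand the products. The terms $z^{\mu_k}c_kd_k$ add up to $Bf\cdot g$. The other terms have the frequencies $\mu_k-\lambda_k-\lambda_{k+1}$ and $\mu_k-2\lambda_{k+1}$, which are negative. So $P_+(B_0-B)P_-=0$. The frequencies of $B$ are positive, so $P_-BP_+=0$. Therefore
\[
[P_+,B]=P_+BP_--P_-BP_+=P_+B_0P_-,
\qquad \|[P_+,B]\|_{X\to Y}\le4K_\alpha^2 .
\]
The lemma now follows from \eqref{e:W} and the identity
\[
P_+h-BP_+f=P_+(h-Bf)+[P_+,B]f . \qedhere
\]
\end{proof}

We will also need rough bounds for the size of $W$. By \eqref{e:Bab}, the Euclidean norm satisfies $|c|^2/(4n^2)\le\|c\|_\alpha^2\le2|c|^2$. Also, $W$ is a trigonometric polynomial of degree at most $C\mu_n$. Hence, using Bernstein's inequality,
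\begin{equation}\label{e:size}
\|W^{\pm1}\|_\infty\le Cn^2,\qquad\|W'\|_\infty\le Cn^2\mu_n .
\end{equation}

\begin{rem}
The space $X$ shows that the theorem of \cite{PP} has no dimension-free converse. Let $n$ be a power of $2$, and let $E_j$ be averaging over the dyadic intervals of length $2\pi/\lambda_j$. The martingale transform $T=\sum_{j=1}^n(-1)^j(E_{j+1}-E_j)$ satisfies $Tz^{\lambda_k}=(-1)^kz^{\lambda_k}+O(n^{-2})$. Testing on $(z^{\lambda_k})_k$ and using \eqref{e:Bab} gives $\|T\|_{X\to X}\ge cn^{\alpha/2}$ for large $n$. This is a martingale version of the example in \cite{BG}, and it will not be used below.
\end{rem}

\section{The change of variable and the lower bound}\label{s:lower}

\subsection{Construction of the diffeomorphism}
We use the classical imaginary Riesz products (see \cite[Chapter V]{Zy})
\[
\rho_k=\operatorname{Im}\prod_{j=1}^k\big(1+in^{-1/2}\cos\mu_jx\big),\quad 0\le k\le n,\qquad\rho=\rho_n .
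\]
Their modulus is at most $(1+1/n)^{n/2}\le2$. The sums $\sum\varepsilon_j\mu_j$ with $\varepsilon_j\in\{0,\pm1\}$ are all distinct, so expanding the product gives the following facts:
\begin{itemize}
\item the frequencies of $\rho_k$ are nonzero multiples of $n^3$, of modulus at most $2\mu_k$;
\item the frequencies of $\rho-\rho_{k-1}$ have modulus at least $\mu_k/2$;
\item $\hat\rho(-\mu_k)=1/(2\sqrt n)$ for $1\le k\le n$.
\end{itemize}

Let $A_k$ be the primitive of $\rho_k$ with mean zero, and let $A=A_n$. Bohr's inequality says that if a trigonometric polynomial $h$ has no frequencies in $(-R,R)$, then its primitive with mean zero is bounded by $C\|h\|_\infty/R$. Together with Bernstein's inequality it gives
\begin{equation}\label{e:Bohr}
\|A_k\|_\infty\le Cn^{-3},\qquad\|A-A_{k-1}\|_\infty\le C/\mu_k,\qquad\|\rho_k'\|_\infty\le4\mu_k .
\end{equation}

Fix a smooth function $\zeta\ge0$ on $\T$, not identically zero, supported in the arc $[-1,1]$. Put
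\[
\psi_k(x)=x+\delta\,\zeta(x)A_k(x).
\]
If $\delta_0$ is small and $\delta\le\delta_0$, then $1/2\le\psi_k'\le3/2$. Let $\f_k=\psi_k^{-1}$, and finally let $\psi=\psi_n$ and $\f=\f_n$. These diffeomorphisms are the identity outside the arc $[-1,1]$, and \eqref{e:Bohr} gives
\begin{equation}\label{e:phi}
\|\f_k'-1\|_\infty\le C\delta,\qquad\|\f_k''\|_\infty\le C\mu_k,\qquad\|\f-\f_{k-1}\|_\infty\le C/\mu_k .
\end{equation}

\subsection{The effect on the two sets of frequencies}

\begin{lm}\label{l:freq}
Let $1\le k\le n$.
\begin{enumerate}
\item[(a)] The function $u_k=e^{i\lambda_k\f}$ is within $C/n$, in the uniform norm, of a trigonometric polynomial with strictly positive frequencies.
\item[(b)] $\displaystyle\int e^{i\mu_k\f}=\frac{\delta\,\hat\zeta(0)}{2\sqrt n}+O(n^{-3})$.
\end{enumerate}
\end{lm}

\begin{proof}
(a) Let $v=e^{i\lambda_k\f_{k-1}}$. By \eqref{e:phi}, $\|u_k-v\|_\infty\le C\lambda_k/\mu_k=C/n$.

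Fix $\sigma\in C_c^\infty(0,\infty)$ equal to $1$ on $[1/2,2]$, and write $\sigma(\xi)=\int_\R K(t)e^{-i\xi t}\,dt$ with a Schwartz function $K$. Taylor's formula and \eqref{e:phi} give
\[
v(x-t/\lambda_k)=v(x)\,e^{-i\f_{k-1}'(x)t}+O\big(t^2\mu_{k-1}/\lambda_k\big).
\]
Integrate this against $K(t)$. Since $\f_{k-1}'\in[1/2,2]$ and $\mu_{k-1}/\lambda_k=1/n$, we get
\[
\sigma(D/\lambda_k)v=\sigma(\f_{k-1}')\,v+O(1/n)=v+O(1/n).
\]
The left side is a trigonometric polynomial with strictly positive frequencies.

(b) Substituting $x=\psi(y)$ gives
\[
\int e^{i\mu_k\f}=\int z^{\mu_k}\psi'=\delta\int z^{\mu_k}\zeta\rho+\delta\int z^{\mu_k}\zeta'A .
\]
The last term is $O(n^{-3})$ by \eqref{e:Bohr}. The integral before it equals $\sum_{m\in n^3\Z}\hat\zeta(m)\hat\rho(-\mu_k-m)$. The term $m=0$ is $\hat\zeta(0)/(2\sqrt n)$. The other terms add up to $O(n^{-3})$, because $\zeta$ is smooth and $|\hat\rho|\le2$.
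\end{proof}

\subsection{Proof of Theorem \ref{t:finite}}
By Lemma \ref{l:upper} and \eqref{e:phi}, only the lower bound remains. Write $\wt W$, $\wt U$, $\wt B$ for the compositions of $W$, $U$, $B$ with $\f$. Let $\wt X$, $\wt Y$ be the spaces defined with $\wt U$ in place of $U$.

Put $u=(u_k)_{k=1}^n$ and $F=(u,\wt Bu)$. Since $\wt Uu=\one$, we have
\[
\|F\|_{\wt W}=\|u\|_{\wt X}=\|\one\|_\alpha .
\]
The second term of \eqref{e:W} gives $\|P_+F\|_{\wt W}\ge\|[P_+,\wt B]u\|_{\wt Y}$. Pairing with $u$ and using \eqref{e:Bab}, we obtain
\begin{equation}\label{e:test}
\Big|\int[P_+,\wt B]u\cdot u\Big|\le N(\wt W)\,\|\one\|_\alpha^2\le CN(\wt W)\,n^{1-\alpha}.
\end{equation}

We compute the integral one coordinate at a time. Let $b_k=e^{i(\mu_k-2\lambda_k)\f}$ be the $k$th diagonal entry of $\wt B$. The function $P_+(b_ku_k)$ has $L^2$ norm at most $1$, and its integral against any polynomial with strictly positive frequencies is zero. So Lemma \ref{l:freq}(a) gives
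\[
\int P_+(b_ku_k)\,u_k=O(1/n).
\]
The same lemma gives $\|P_+u_k-u_k\|_2\le C/n$. Since $b_ku_k^2=e^{i\mu_k\f}$, it follows that
\[
\int b_k\,(P_+u_k)\,u_k=\int e^{i\mu_k\f}+O(1/n)=\frac{\delta\,\hat\zeta(0)}{2\sqrt n}+O(1/n).
\]
Summing over $k$, the left side of \eqref{e:test} is at least $c\delta\sqrt n-C$. Hence $N(\wt W)\ge c\delta n^{\alpha-1/2}-C$. \qed

\section{From matrix weights to an operator weight}\label{s:glue}

In this section $\omega$ is a modulus of continuity that fails condition (ii) of Theorem \ref{t:sharp}. We construct a weight as in Theorem \ref{t:main}, with a diffeomorphism in $C^{1,\omega}$. This proves the implication (i)$\Rightarrow$(ii). Taking $\omega=\omega_{1/4}$, it also proves Theorem \ref{t:main}.

\subsection{Choice of parameters}
Put $\Lambda_n=n^{3n}$. There is $\gamma_0\in(0,1/2)$ such that $\omega(t)\ge\log^{-\gamma_0}(1/t)$ for arbitrarily small $t$. For such a $t$, take the largest $n$ with $\Lambda_n^{-6}\ge t$. Then $\log(1/t)\le Cn\log n$. So, if we fix $\gamma\in(\gamma_0,1/2)$,
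\begin{equation}\label{e:good}
\omega(\Lambda_n^{-6})\ge n^{-\gamma}\qquad\text{for infinitely many }n.
\end{equation}

Fix $\alpha\in(\gamma+1/2,1)$. For each large $n$ satisfying \eqref{e:good}, take the weight and the diffeomorphism of Sections \ref{s:weight} and \ref{s:lower} with $\delta=n^{-\gamma}$. Then $N(W)$ stays bounded and $N(W\circ\f)\to\infty$.

By Lemma \ref{l:elem}(a) we may replace $W$ by $W(\pi)^{-1/2}WW(\pi)^{-1/2}$, so that $W(\pi)=I$. Write $\Lambda=\Lambda_n$. By \eqref{e:size} and \eqref{e:phi}, for large $n$ we then have
\[
\|W^{\pm1}\|_\infty,\ \|W'\|_\infty,\ \|\f''\|_\infty\le\Lambda .
\]

\subsection{Moving one example to a short arc}
Let $r=\Lambda^{-4}$ and
\[
m(x)=2\arctan\big(r^{-1}\tan(x/2)\big),\qquad|x|<\pi .
\]
This is the boundary map of an automorphism of the disc. Put
\[
W^\sharp=W\circ m,\qquad\f^\sharp=m^{-1}\circ\f\circ m .
\]
By Lemma \ref{l:elem}(d), $N(W^\sharp)=N(W)$ and $N(W^\sharp\circ\f^\sharp)=N(W\circ\f)$.

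If $\Lambda^{-2}\le|x|\le\pi$, then $\pi-|m(x)|\le4\Lambda^{-2}$. Therefore
\begin{equation}\label{e:near}
\|W^\sharp(x)-I\|\le4/\Lambda\quad\text{for }\Lambda^{-2}\le|x|\le\pi,
\qquad\int\|(W^\sharp)^{\pm1}-I\|\le C/\Lambda .
\end{equation}

The map $\f^\sharp$ is the identity outside the arc $m^{-1}([-1,1])\subset[-2r,2r]$. On $[-1,1]$ write $m^{-1}=rg$. Then $g'$ is bounded above and below, and $g''$ is bounded, uniformly in $r$. At the point $x=rg(y)$ we have
\[
(\f^\sharp)'(x)=\f'(y)\,g'(\f(y))/g'(y).
\]
Since $|\f(y)-y|\le C\delta$, this gives $\|(\f^\sharp)'-1\|_\infty\le C\delta$ and $\|(\f^\sharp)''\|_\infty\le C\Lambda^5$. We claim that
\begin{equation}\label{e:mod}
|(\f^\sharp)'(x)-(\f^\sharp)'(y)|\le C\omega(|x-y|),
\end{equation}
with $C$ independent of $n$. Let $t=|x-y|$ and $t_0=\Lambda^{-6}$. By \eqref{e:good}, $\omega(t_0)\ge\delta\ge\Lambda^{-1}$. If $t\ge t_0$, the left side of \eqref{e:mod} is at most $C\delta\le C\omega(t)$. If $t<t_0$, it is at most $C\Lambda^5t\le C\omega(t_0)\,t/t_0$. By subadditivity this is at most $2C\omega(t)$.

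\subsection{Putting the examples together}
Choose $n_j\to\infty$ satisfying \eqref{e:good}. We take them so large that the arcs
\[
J_j=\{x:|x-2^{-j}|\le\Lambda_{n_j}^{-2}\},\qquad j\ge1,
\]
are disjoint, and that the corresponding maps satisfy $\|(\f^\sharp)'-1\|_\infty\le1/2$. Let $W_j$ and $\Phi_j$ be the objects $W^\sharp$ and $\f^\sharp$ for $n=n_j$, translated from $0$ to $2^{-j}$. Define
\[
\mathbf W=\bigoplus_jW_j,\qquad\Phi=\id+\sum_j(\Phi_j-\id).
\]

By \eqref{e:near}, $\mathbf W(x)$ is bounded and invertible at every point. The same estimates show that $\mathbf W^{\pm1}$ are norm continuous away from $0$ and Bochner integrable. By Lemma \ref{l:elem}(b), $N(\mathbf W)<\infty$.

The terms in the sum defining $\Phi$ have disjoint supports, and their $C^1$ norms tend to $0$. So $\Phi$ is a $C^1$ diffeomorphism. At most two terms contribute to $\Phi'(x)-\Phi'(y)$, so $\Phi\in C^{1,\omega}$ by \eqref{e:mod}.

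Finally, $\Phi$ and $\Phi_j$ agree on $J_j$ and map this arc onto itself. Outside $J_j$, both $W_j\circ\Phi$ and $W_j\circ\Phi_j$ lie between $\frac12I$ and $\frac32I$. By Lemma \ref{l:elem}(b) and (c),
\[
N(\mathbf W\circ\Phi)\ge N(W_j\circ\Phi)\ge\tfrac13N(W_j\circ\Phi_j)\longrightarrow\infty .
\]
This completes the construction. \qed

\begin{rem}
Replacing $B$ by $\tau B$ gives $N(W)\le K_\alpha+4\tau K_\alpha^2$, and only multiplies the lower bound by $\tau$. The Helson--Szeg\H{o} argument gives $K_\alpha\le1/\cos(\pi\alpha/2)$, and for Theorem \ref{t:main} any $\alpha>1/2$ will do. So in that theorem $N(W)$ can be made smaller than any given number greater than $\sqrt2$. We do not know whether $\sqrt2$ is the true threshold.
\end{rem}

\section{Changes of variable that preserve boundedness}

It remains to prove (ii)$\Rightarrow$(i) in Theorem \ref{t:sharp}. In the three lemmas below, $W$ is a regular matrix weight with $[W]\le Q$, and $V=W^{-1}$. Since $[V]=[W]$, the lemmas apply to $V$ as well. Constants may depend on $Q$ and on the symbols involved. We write $|f|_W$ for the scalar function $(Wf,f)^{1/2}$.

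\subsection{Smooth multipliers}
The first lemma uses the reverse H\"older inequality for one vector at a time, which avoids any dependence on the dimension. This device is central to \cite{HLYY}.

\begin{lm}\label{l:smooth}
Let $\sigma\in C_c^\infty(\R)$.
\begin{enumerate}
\item[(a)] $\|\sigma(2^{-k}D)f\|_W\le C\|f\|_W$ for all $k\ge0$.
\item[(b)] Suppose that $\kappa_I\ge0$ and $\sum_{I\subset J}\kappa_I|I|\le\kappa|J|$ for every dyadic interval $J$, the sum being over dyadic $I$. Then
\[
\sum_{k\ge0}\sum_{I\in\cD_k}\kappa_I\int_I|\sigma(2^{-k}D)f|_W^2\,dx\le C\kappa\|f\|_W^2 .
\]
\end{enumerate}
\end{lm}

\begin{proof}
By the scalar reverse H\"older inequality \cite{CF}, there is $p=p(Q)\in(1,2)$ such that
\[
\la v^{p'/2}\ra_J^{1/p'}\le C\la v\ra_J^{1/2}
\]
for all intervals $J$ and all scalar weights with $[v]\le Q$. Let $G=(M|f|_W^p)^{1/p}$, where $M$ is the Hardy--Littlewood maximal operator. Since $p<2$, we have $\|G\|_2\le C\|f\|_W$. Put $h=\sigma(2^{-k}D)f$. We claim that
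\begin{equation}\label{e:local}
\la|h|_W^2\ra_I^{1/2}\le C\inf_IG\qquad\text{for all }I\in\cD_k .
\end{equation}

Write $\|\xi\|_I=(\la W\ra_I\xi,\xi)^{1/2}$ and fix $t\in I$. Choose a vector $e$ with $(\la W\ra_I^{-1}e,e)=1$ and $\|h(t)\|_I=|(h(t),e)|$. The scalar weight $v=(Ve,e)$ has $\la v\ra_I\le Q$ by \eqref{e:A2}, and $[v]\le Q$ by Lemma \ref{l:A2}(c). Hence $\la v\ra_{2^jI}\le Q2^j\la v\ra_I\le Q^22^j$, where $2^jI$ is the concentric dilate of $I$.

The operator $\sigma(2^{-k}D)$ is convolution with a Schwartz kernel at scale $2^{-k}$, and $|(f,e)|\le|f|_Wv^{1/2}$. So H\"older's inequality gives
\[
\|h(t)\|_I\le C\sum_{j\ge0}4^{-j}\la|f|_Wv^{1/2}\ra_{2^jI}
\le C\sum_{j\ge0}4^{-j}2^{j/2}\inf_IG\le C\inf_IG .
\]
The same bound holds for $|I|\,\|h'(t)\|_I$, by considering the symbol $i\xi\sigma(\xi)$. Now for $x\in I$,
\[
|W(x)^{1/2}h(x)|\le\frac1{|I|}\int_I|W(x)^{1/2}h(t)|\,dt+\int_I|W(x)^{1/2}h'(t)|\,dt .
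\]
Taking the quadratic mean over $x\in I$ and using Minkowski's inequality proves \eqref{e:local}.

Part (a) follows by squaring and summing over $I\in\cD_k$. For (b) we use in addition
\[
\sum_I\kappa_I|I|\inf_IG^2\le\kappa\int_0^{2\pi}G^2\,dx .
\]
To see this, apply the hypothesis to the maximal dyadic intervals on which $\inf G^2>s$, and integrate in $s$.
\end{proof}

\subsection{A square function over finitely many scales}
Fix an even function $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and put $S_k=\chi(2^{-k}D)$. We call $\sigma\in C_c^\infty(\R)$ \emph{annular} if it is supported in $\{1/2\le|\xi|\le2\}$. The bisection argument in the next proof is the classical one for conditional bases in Hilbert space; compare \cite{McS}.

\begin{lm}\label{l:square}
There is $\eta=\eta(Q)\in(0,1)$ such that, for every annular $\sigma$ and every $n\ge1$,
\[
\sum_{k=0}^{n-1}\|\sigma(2^{-k}D)f\|_W^2\le Cn^{1-\eta}\|f\|_W^2 .
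\]
\end{lm}

\begin{proof}
By Lemma \ref{l:smooth}(a), the operators $S_k$, $k\ge0$, have norm at most some $R=R(Q)>1$ on $L^2(V)$. Let $h_k$ have spectrum in $\{2^{k-1}\le|m|\le2^{k+1}\}$, and first let $k$ run over one residue class modulo $3$.

Suppose that $u$ is a sum of terms $h_k$ with $k\le j$, and $w$ is a sum of terms with $k\ge j+3$. Then $S_{j+1}u=u$ and $S_{j+1}w=0$. So $\|u\|_V\le R\|u+tw\|_V$ for every scalar $t$. This means that the cosine of the angle between $u$ and $w$ in $L^2(V)$ is at most $s=(1-R^{-2})^{1/2}<1$. Hence
\[
\|u+w\|_V^2\le(1+s)\big(\|u\|_V^2+\|w\|_V^2\big).
\]
Put $1-\eta=\log_2(1+s)$. Bisecting repeatedly and then adding the three residue classes, we get
\[
\Big\|\sum_{k=0}^{n-1}h_k\Big\|_V^2\le Cn^{1-\eta}\sum_{k=0}^{n-1}\|h_k\|_V^2 .
\]
Take $h_k=\bar\sigma(2^{-k}D)g_k$ with arbitrary $g_k\in L^2(V)$, and recall that $\|h_k\|_V\le C\|g_k\|_V$. The resulting inequality is dual to the one claimed.
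\end{proof}

\subsection{The commutator}
Write $\partial=d/dx$.

\begin{lm}\label{l:comm}
Let $\eta=\eta(Q)$ be as above and let $(1-\eta)/2<\gamma<1/2$. If $a$ is a smooth function on $\T$ with $|a'(x)-a'(y)|\le\omega_\gamma(|x-y|)$, then for smooth $f$
\[
\|[P_+,a\partial]f\|_W\le C(Q,\gamma)\,N(W)\,\|f\|_W .
\]
\end{lm}

\begin{proof}
We have $[P_+,a\partial]=P_+a\partial P_--P_-a\partial P_+$. By duality, it is enough to estimate
\[
\mathcal I=\int a\,\big((P_\pm f)',G\big),\qquad G=P_\mp g,
\]
for smooth $g$. Since $\|G\|_V\le2N(W)\|g\|_V$, it suffices to prove that $|\mathcal I|\le C\|f\|_W\|G\|_V$.

Let $\sigma_0(\xi)=\chi(\xi)-\chi(2\xi)$. This symbol is annular, and $a-\hat a(0)=\sum_{k\ge0}\sigma_0(2^{-k}D)a$. The constant $\hat a(0)$ contributes nothing to $\mathcal I$.

A frequency $m$ of $P_\pm f$ and a frequency $m'$ of $G$ satisfy $|m-m'|=|m|+|m'|$. So the $k$th piece of $a$ only involves $|m|,|m'|\le2^{k+1}$. Thus
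\begin{equation}\label{e:split}
\mathcal I=\sum_{k\ge0}\int\beta_k\,(F_k,G_k),
\end{equation}
where
\[
\beta_k=2^k\sigma_0(2^{-k}D)a,\qquad F_k=2^{-k}S_{k+1}(P_\pm f)',\qquad G_k=S_{k+1}G .
\]

Let $\sigma_\pm(\xi)$ be $i\xi\sigma_0(\xi)$ on the half-line $\pm\xi>0$, and zero elsewhere. These symbols are annular, and
\[
F_k=\sum_{j=0}^{k+1}2^{j-k}\sigma_\pm(2^{-j}D)f .
\]
Young's inequality for sequences and Lemma \ref{l:square} give
\begin{equation}\label{e:F}
\sum_{k<n}\|F_k\|_W^2\le Cn^{1-\eta}\|f\|_W^2 .
\end{equation}
Note that $N(W)$ does not appear here.

Next we show that for every $n\ge0$
\begin{equation}\label{e:G}
\sum_{k\ge n}\|\beta_kG_k\|_V^2\le C(1+n)^{-2\gamma}\|G\|_V^2 .
\end{equation}
Put $b=a'-S_{n-2}a'$. The hypothesis on $a'$ and the decay of the kernel of $S_{n-2}$ give $\|b\|_\infty\le C(1+n)^{-\gamma}$. With $\sigma_1(\xi)=\sigma_0(\xi)/(i\xi)$, we have for $k\ge n$
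\[
\beta_k=\sigma_1(2^{-k}D)b,\qquad2^{-k}\beta_k'=\sigma_0(2^{-k}D)b .
\]
For $I\in\cD_k$ put $\kappa_I=\sup_I|\beta_k|^2$ if $k\ge n$, and $\kappa_I=0$ if $k<n$. Then
\[
\kappa_I|I|\le C\int_I\big(|\beta_k|^2+|2^{-k}\beta_k'|^2\big)\,dx .
\]
We use the classical Carleson measure estimate for bounded functions \cite[Chapter IV]{St}: if $\sigma$ is annular and $J\in\cD_j$, then
\[
\sum_{k\ge j}\int_J|\sigma(2^{-k}D)b|^2\,dx\le C\|b\|_\infty^2|J| .
\]
It shows that the numbers $\kappa_I$ satisfy the hypothesis of Lemma \ref{l:smooth}(b) with $\kappa=C(1+n)^{-2\gamma}$. That lemma, applied to $V$ and the symbol $\chi(\xi/2)$, proves \eqref{e:G}.

Finally, split \eqref{e:split} into the blocks $2^l\le k+1<2^{l+1}$, and apply the Cauchy--Schwarz inequality in each block. By \eqref{e:F} and \eqref{e:G},
\[
|\mathcal I|\le C\sum_{l\ge0}2^{l(1-\eta)/2}\,2^{-l\gamma}\,\|f\|_W\|G\|_V .
\]
The series converges because $\gamma>(1-\eta)/2$.
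\end{proof}

\subsection{End of the proof of Theorem \ref{t:sharp}}
Assume (ii). Let $W$ be an operator weight with $N(W)\le K$, and let $\f\in C^{1,\omega}$ be a diffeomorphism. Choose $L$ with $L^{-1}\le\f'\le L$. Put $Q=CL^4K^2$, with $C$ from Lemma \ref{l:A2}(a), and fix $\gamma$ with $(1-\eta(Q))/2<\gamma<1/2$. By (ii), the inverse $\psi=\f^{-1}$ satisfies
\begin{equation}\label{e:psi}
L^{-1}\le\psi'\le L,\qquad|\psi'(x)-\psi'(y)|\le L_1\,\omega_\gamma(|x-y|)
\end{equation}
for some $L_1$. We will bound $N(W\circ\f)$ in terms of $K$, $L$, $L_1$ and $\gamma$ only.

First we reduce to smooth objects. By Lemma \ref{l:elem}(b), we may replace $W$ by a finite-dimensional compression. The Poisson means $W^r$ of this integrable matrix function are regular. They satisfy $N(W^r)\le K$, because $P_+$ commutes with translations. Mollifying $\psi-\id$ gives smooth maps that satisfy \eqref{e:psi}, and their inverses $\f^{(j)}$ converge uniformly to $\f$. Now $W^r\circ\f^{(j)}\to W^r\circ\f$ uniformly as $j\to\infty$, and $W^r\circ\f\to W\circ\f$ in $L^1$ as $r\to1$. The weighted inequality for a fixed trigonometric polynomial passes to both limits. So we may assume that $W$ is regular and $\f$ is smooth.

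For $0\le t\le1$ put
\[
\psi_t=(1-t)\id+t\psi,\qquad\f_t=\psi_t^{-1},\qquad W_t=W\circ\f_t,\qquad a_t=(\psi-\id)\circ\f_t .
\]
Then $L^{-1}\le\f_t'\le L$, so $[W_t]\le Q$ by Lemma \ref{l:A2}. We also have
\[
a_t'=\frac{\psi'-1}{1-t+t\psi'}\circ\f_t .
\]
By \eqref{e:psi}, it follows that $|a_t'(x)-a_t'(y)|\le C\omega_\gamma(|x-y|)$ uniformly in $t$.

Let $\mathcal C_tf=f\circ\f_t$. This operator from $L^2(W)$ to $L^2(W_t)$, and its inverse, have norm at most $L^{1/2}$. Differentiating $\psi_t\circ\f_t=\id$ gives $\frac{d}{dt}\f_t=-a_t\f_t'$. Hence $\frac d{dt}\mathcal C_t=-a_t\partial\,\mathcal C_t$, and for smooth $f$
\[
\mathcal C_t^{-1}P_+\mathcal C_tf=P_+f-\int_0^t\mathcal C_s^{-1}[P_+,a_s\partial]\,\mathcal C_sf\,ds .
\]
Applying Lemma \ref{l:comm} to the weights $W_s$, we conclude that
\[
N(W_t)\le LK+C\int_0^tN(W_s)\,ds,
\]
where $C$ depends only on $K$, $L$, $L_1$ and $\gamma$. The function $t\mapsto N(W_t)$ is continuous, because $W$ is regular. Gronwall's inequality gives $N(W\circ\f)=N(W_1)\le LKe^C$. This proves (i), and completes the proof of Theorem \ref{t:sharp}. \qed

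\end{document}
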